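\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mn}{\mathsf{n}}

\title[Sums of two squares plus 1 and almost primes]{Primes $p=m^2+n^2+1$ for which $p+2$ has at most five prime factors}
\author{Claude}
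\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N05, 11N35, 11N36, 11N75}
\keywords{linear sieve, switching, dispersion method, determinant equation}

\begin{document}

\begin{abstract}
We show that there are $\gg x/(\log x)^{5/2}$ primes $p\leq x$ for which $p-1$ is a sum of two squares and $p+2$ has at most five prime factors. The previous bound, due to Nath and Xie, was nine. The main step is to give the primes, weighted by the number of representations of $p-1$, a level of distribution that is a power of $x$.
\end{abstract}

\maketitle

\section{Introduction}

The twin prime conjecture predicts that $p+2$ is prime for infinitely many primes $p$. Write $\Omega(n)$ for the number of prime factors of $n$, with multiplicity. Chen \cite{Chen} proved that
\[
\#\{p\leq x\colon \Omega(p+2)\leq 2\}\gg \frac{x}{(\log x)^2}.
\]
It is natural to ask how much of this survives when a second shift of $p$ is also constrained. For instance, Heath-Brown and Li \cite{HBL} showed that one can keep $\Omega(p+2)\leq 2$ while $\Omega(p+6)$ stays bounded.

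We shall ask that $p-1$ be a sum of two squares. Let $r(u)$ count the representations $u=m^2+n^2$ in integers. The dispersion method of Linnik \cite{Lin} gives an asymptotic formula for $\sum_{p\leq x}r(p-1)$; see Bredihin \cite{Bre}. Iwaniec \cite{Iwa} proved with the semi-linear sieve that
\[
\#\{p\leq x\colon p=m^2+n^2+1\}\asymp \frac{x}{(\log x)^{3/2}},
\]
and a recent preprint of Jiang, Lau and L\"u \cite{JLL} gives an asymptotic formula for this count. Nath and Xie \cite{NX} combined the two conditions and obtained
\begin{equation}\label{eq:NX}
\#\{p\leq x\colon p=m^2+n^2+1,\ \Omega(p+2)\leq 9\}\gg \frac{x}{(\log x)^{5/2}}.
\end{equation}
They use a vector sieve, in which $p-1$ and $p+2$ share the level $x^{1/2}$ of the Bombieri--Vinogradov theorem. Most of that level has to be spent on $p-1$.

One could avoid this by knowing the distribution of $r(p-1)$ in progressions $p\equiv a\Mod d$. When $a=1$, opening $r(p-1)$ as a divisor sum leads to primes in a fixed residue class. The work of Fouvry \cite{Fou} and of Bombieri, Friedlander and Iwaniec \cite{BFI} is then available, and Fiorilli \cite{Fio} reached level $x^{1/10-\varepsilon}$ in the analogous problem for the divisor function. To sift $p+2$ we need $a=-2$, and the residue class is no longer fixed. For such classes Dimitrov \cite{Dim} treated moduli up to a power of $\log x$.

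\subsection{Main result}
We replace $9$ by $5$ in \eqref{eq:NX}.

\begin{theorem}\label{thm:main}
For all sufficiently large $x$,
\[
\#\{p\leq x\colon p=m^2+n^2+1,\ m,n\in\mathbb N,\ \Omega(p+2)\leq 5\}\gg \frac{x}{(\log x)^{5/2}}.
\]
The bound still holds if $p+2$ is required to have no prime factor below $x^{1/24}$.
\end{theorem}

The proof also gives a theorem of Bombieri--Vinogradov type. Let $\chi$ be the non-principal character modulo $4$. For odd square-free $d$ put
\begin{equation}\label{eq:g}
\fg(d)=\prod_{p\mid d}\frac{p-\chi(p)}{p^2-p+\chi(p)},\qquad\text{and let}\qquad
\mathfrak c=\frac{\pi}{2}\prod_p\Big(1+\frac{\chi(p)}{p(p-1)}\Big).
\end{equation}

\begin{theorem}\label{thm:BV}
For any $\varepsilon,A>0$,
\[
\sum_{d\leq x^{1/12-\varepsilon}}\mu^2(2d)\max_{(a(a-1),d)=1}
\bigg|\sum_{\substack{p\leq x,\ p\equiv 3\Mod 8\\ p\equiv a\Mod d}}r(p-1)-\mathfrak c\,\fg(d)\pi(x)\bigg|
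\ll_{\varepsilon,A}\frac{x}{(\log x)^A}.
\]
\end{theorem}

\begin{rem}
The full analogue of Chen's theorem would have $\Omega(p+2)\leq 2$, and we do not reach it. Our levels of distribution are $1/9$ in the direct problem and $1/6$ in the switched one, and with these our argument does not give $4$. For comparison, the criterion of Matom\"aki and Zuniga-Alterman \cite{MZ} for three prime factors asks for level $0.267$ in both problems.
\end{rem}

\begin{rem}
Our treatment of the determinant equation builds on work of Grimmelt and Merikoski. They handle periodic weights in \cite{GM1}. In \cite{GM2} they split the kernel into three factors, so that lattice point bounds and any spectral gap suffice, an idea related to that of Sarnak and Xue \cite{SX}. Lemma \ref{lem:count} below is a weak form of \cite[Theorem 1.1]{GM2}, which we prove directly by thickening and mixing as in \cite{EM}. Our dispersion argument is modelled on \cite{BFI}, and small prime factors are removed by bilinear estimates as in \cite{DFI}. Switching goes back to \cite{Chen,Iwa}; see \cite{MZ} for its use without weights. Damping $r(u)$ to recover the true order of magnitude is an idea of Hooley \cite{Hoo}.
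\end{rem}

\subsection{Notation}
The letter $p$, with or without subscripts, denotes a prime, and $x$ is large. We put
\[
\LL=\log x,\qquad z_0=\exp(\sqrt{\LL}),\qquad P(z)=\prod_{p<z}p,\qquad \rho(u)=\frac{r(u)}4=\sum_{b\mid u}\chi(b).
\]
The functions $\mu,\varphi,\tau,\tau_j$ have their usual meaning, $\gamma_0$ is Euler's constant, and $[a,b]$ is the least common multiple of the integers $a$ and $b$. A quantity is \emph{negligible} if it is $O_A(x\LL^{-A})$ for every $A$. Implied constants may depend on $\varepsilon$, except in the symbol $O(\varepsilon)$.

A function on $(0,\infty)^k$ is \emph{regular} if it is continuously differentiable, is supported in $[1/C,C]^k$, and is bounded by $C$ together with its first partial derivatives. In all our applications $C$ is an absolute constant.

We write $\GG=\SL_2(\mathbb R)$, denote the operator norm of a matrix by $\|\cdot\|$, and put
\[
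\mn^-(\alpha)=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix},\qquad
\ma(y)=\begin{pmatrix}y&0\\0&1/y\end{pmatrix},\qquad
\mn(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}.
\]

\subsection{Organization of the paper}
Section \ref{sec:outline} reduces Theorem \ref{thm:main} to three sifting sums, and Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:det} treats a determinant equation. We use it in Section \ref{sec:level} to obtain the levels of distribution and Theorem \ref{thm:BV}. The sifting sums are estimated in Section \ref{sec:sieve}. Section \ref{sec:proof} contains the numerical work, which can be checked by hand, and completes the proof.

\section{Outline of the proof and the setup}\label{sec:outline}

Fix $0<\varepsilon<10^{-3}$ and put $\eta=\varepsilon/1000$. Let $\eta_1>0$ be small in terms of $\varepsilon$, and let $z_1=x^{\eta_1}$. Let $\psi$ be a real $C^1$ function supported in $[1/4,3/4]$ with $|\psi|,|\psi'|\leq 1$. Except in Section \ref{sec:level}, we take $\psi$ to be fixed, non-negative and not identically zero.

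We count $p=u+1$ with the weight $\rho(u)$, which must first be damped. Let $\bj=(j_p)$ assign a value $j_p\in\{1,2\}$ to each prime $p<z_1$ with $p\equiv 1\Mod 4$, and put
\[
\mathcal U_{\bj}=\{u\equiv 10\Mod{24}\colon p^{j_p}\nmid u\text{ for all these primes }p\}.
\]
Let $\mathbb E$ denote the average over all $\bj$. If $p^a\parallel u$, the condition at $p$ holds with probability $1$, $1/2$ or $0$ according as $a=0$, $a=1$ or $a\geq 2$. Moreover $\rho(u)$ is at most the product of $a+1$ over $p^a\parallel u$ with $p\equiv 1\Mod 4$. Hence
\begin{equation}\label{eq:damp}
\mathbb E\,1_{\mathcal U_{\bj}}(u)\rho(u)\leq \prod_{p^a\parallel u,\ p\geq z_1}(a+1)\leq 2^{1/\eta_1}\qquad(u\leq x).
\end{equation}
Let $\mathcal B$ be the set of primes $p\leq x$ of the form $m^2+n^2+1$, $m,n\in\mathbb N$, with $\Omega(p+2)\leq 5$ and $(p+2,P(x^{1/24}))=1$. By \eqref{eq:damp},
\begin{equation}\label{eq:B}
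\#\mathcal B\geq 2^{-1/\eta_1}\,\mathbb E\,S(\bj),\qquad\text{where}\quad
S(\bj)=\sum_{u\in\mathcal U_{\bj},\ u+1\in\mathcal B}\rho(u)\psi(u/x).
\end{equation}

We introduce three functions, each with three parameters:
\[
\begin{array}{c|l|c|c|c}
i& G_i(n)& s_i&\theta_i&\zeta_i\\ \hline
1& 1_{n\text{ prime}}+6G_2(n)&1&1/9&1/24\\
2& 1_{\Omega(n)=4}\,1_{(n,P(x^{2/9}))=1}&1&1/12&1/24\\
3& 1_{\Omega(n)\geq 6}\,1_{(n,P(x^{1/24}))=1}&3&1/6&1/18
\end{array}
\]
The associated sifting sums are
\[
S_i(\bj)=\sum_{\substack{u\in\mathcal U_{\bj}\\ (u+4-s_i,\,P(x^{\zeta_i}))=1}}G_i(u+s_i)\rho(u)\psi(u/x).
\]
The difference $S_1-6S_2$ counts the $u$ for which $u+1$ is prime and $(u+3,P(x^{1/24}))=1$. Those among them with $\Omega(u+3)\geq 6$ are also counted by $S_3$. If $u=m^2+n^2\equiv 2\Mod 8$, then $m$ and $n$ are odd and so non-zero. Therefore
\begin{equation}\label{eq:decomp}
S(\bj)\geq S_1(\bj)-6S_2(\bj)-S_3(\bj).
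\end{equation}

We shall apply the linear sieve to $S_i$ with level $x^{\theta_i-\varepsilon}$. In $\rho(u)$, the divisors $b\ll x^{1/3}$ are covered by the Bombieri--Vinogradov theorem and give the main term. For the larger divisors we use a determinant equation, whose main term vanishes because $\chi$ is odd. This handles the integers $u+s_i$ with a prime factor in $[z_0,x^{1/3-\theta_i}]$, which is enough for $G_2$ and $G_3$. It also handles $\tau_1,\tau_2,\tau_3$ to level $x^{1/9-\varepsilon}$. The term $6G_2$ is included in $G_1$ so that $G_1$ can be expressed through these three divisor functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bombieri--Vinogradov type theorems}
We need the Bombieri--Vinogradov theorem for products of primes; see \cite{Mot} and \cite[Lemma 2]{HBL}.

\begin{lemma}\label{lem:BV}
Fix $k\geq 1$ and $B,\delta>0$. Let $z\geq x^{1/24}$, and let $G$ be the indicator function of the $n$ with $\Omega(n)=k$ and $(n,P(z))=1$. Then, uniformly for $x/4\leq y\leq x$, the sum
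\[
\sum_{q\leq x^{1/2-\delta}}\tau(q)^B\max_{(a,q)=1}\bigg|\sum_{\substack{n\leq y\\ n\equiv a\Mod q}}G(n)-\frac1{\varphi(q)}\sum_{n\leq y}G(n)\bigg|
\]
is negligible.
\end{lemma}

The cited results concern convolutions and have $(n,q)=1$ in the main term. Repeated prime factors and this condition change each difference by $O(x^{23/24}/\varphi(q)+x^{1/2})$, which is harmless.

The next bound follows from Shiu's theorem \cite{Shiu} on dividing out $(a,q)$.

\begin{lemma}\label{lem:shiu}
For fixed $B$, any $q\leq x^{9/10}$ and any $a$,
\[
\sum_{n\leq x,\ n\equiv a\Mod q}\tau(n)^B\ll \frac xq\,(\tau(q)\LL)^{O_B(1)}.
\]
\end{lemma}

\subsection{The beta sieve}
By \emph{sieve weights of level $D$} for $P(z)$ we mean real numbers $\lambda_d^\pm$, bounded by $1$ and supported on the divisors $d\leq D$ of $P(z)$, such that
$\sum_{d\mid m}\lambda_d^-\leq 1_{m=1}\leq\sum_{d\mid m}\lambda_d^+$ for all $m\mid P(z)$.

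\begin{lemma}\label{lem:sieve}
Let $2\leq z\leq D$, let $g$ be multiplicative with $0\leq g(p)\leq\min(2/3,4/p)$, and put $\Pi=\prod_{p<z}(1-g(p))$.

\emph{(a)} \cite[Fundamental Lemma 6.3]{IK} There are sieve weights of level $D$ with
\[
\sum_d\lambda_d^\pm g(d)=\big(1+O(e^{-\log D/\log z})\big)\Pi.
\]

\emph{(b)} \cite[Theorem 11.12 and \S12.1]{FI} Suppose also that $g(p)\leq 1/p+O(1/p^2)$. As $D\to\infty$, the linear sieve weights of level $D$ satisfy
\begin{align*}
\sum_d\lambda_d^+g(d)&\leq\Big(2e^{\gamma_0}\frac{\log z}{\log D}+o(1)\Big)\Pi&&(D^{1/3}\leq z\leq D),\\
\sum_d\lambda_d^-g(d)&\geq\Big(2e^{\gamma_0}\frac{\log z}{\log D}\log\Big(\frac{\log D}{\log z}-1\Big)+o(1)\Big)\Pi&&(D^{1/4}\leq z\leq D^{1/2}).
\end{align*}
Here $\lambda^+$ is supported on products $p_1\cdots p_k$ with $p_1>\dots>p_k$ and $p_1\cdots p_{j-1}p_j^3<D$ for all odd $j\leq k$.
\end{lemma}

\begin{definition}
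An integer $d$ is \emph{$D$-factorable} if for every $D'\in[1,D]$ it is the product of an integer at most $D'$ and an integer at most $D/D'$.
\end{definition}

As is well known, every $d$ in the support of $\lambda^+$ in (b) is $D$-factorable. Indeed $p_1\cdots p_{j-1}p_j^2<D$ for all $j$. So if the primes are distributed in order between the two factors, $p_j$ always fits into one of them.

\subsection{Integers without small prime factors}
Put $c_1(t)=1$ for $t\geq 1$. For $k\geq 2$ put $c_k(t)=0$ if $t\leq k$, and
\begin{equation}\label{eq:ck}
c_k(t)=\int_{k-1}^{t-1}c_{k-1}(v)\frac{dv}{v}\qquad(t\geq k).
\end{equation}
For fixed $t>1$ and $x/4\leq y\leq x$, the prime number theorem gives (see \cite[\S2.2]{MZ})
\begin{equation}\label{eq:rough}
\#\{n\leq y\colon \Omega(n)=k,\ (n,P(x^{1/t}))=1\}=(c_k(t)+o(1))\,y/\LL.
\end{equation}
The sums $C_k=\sum_{j\geq k}c_j$ also satisfy the recursion \eqref{eq:ck}, and $C_1(t)=t\omega(t)$, where $\omega$ is Buchstab's function.

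\subsection{The spectral gap}
Let $\Theta$ denote right differentiation along $\mathrm{SO}(2)$, and put $\mathcal S(\Psi)=\|\Psi\|_2+\|\Theta\Psi\|_2$.

\begin{lemma}\label{lem:mix}
Let $\Gamma$ be conjugate in $\GG$ to a congruence subgroup of $\SL_2(\mathbb Z)$. If $\Psi_1,\Psi_2\in C_c^\infty(\Gamma\backslash\GG)$ and $\int\Psi_2=0$, then for $T\geq 1$
\[
\int_{\Gamma\backslash\GG}\Psi_1(g)\Psi_2(g\,\ma(T))\,dg\ll T^{-1/3}\mathcal S(\Psi_1)\mathcal S(\Psi_2),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
By Selberg's bound $\lambda_1\geq 3/16$ \cite{Sel}, the representation of $\GG$ on the functions of mean zero is strongly $L^{4+\delta}$ for all $\delta>0$. By \cite{CHH}, the matrix coefficient at $\ma(T)$ of two unit $\mathrm{SO}(2)$-eigenvectors is then $\ll(T^{-1}\log 2T)^{1/2}$. Subtract the mean from $\Psi_1$ and expand both functions into eigenvectors. By Cauchy's inequality the norms of the components of $\Psi_i$ have sum $\ll\mathcal S(\Psi_i)$.
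\end{proof}

\section{The determinant equation}\label{sec:det}

In this section we prove the following estimate. It is important for us that $d$ may have a large factor in common with $h$.

\begin{prop}\label{prop:det}
Let $n_1,n_2,h$ be pairwise coprime positive integers with $h\leq n:=n_1n_2$. Let $4\mid q$ and $(q,n)=1$. Let $d$ be an odd square-free divisor of $q$, and let $(t,d,h)=1$. Let $1\leq Y_1,Y_2,U\leq x^2$, and put
\[
\kappa_1=1+\frac{Y_1Y_2}{qU}+\frac{U}{nqY_1Y_2},\qquad
\kappa_2=1+\frac{Y_2}{n_2Y_1}+\frac{Y_1}{n_1Y_2}.
\]
Suppose that
\begin{equation}\label{eq:cond}
\kappa_1\kappa_2n^2q^3\leq x^{-\varepsilon}U.
\end{equation}
Then, for regular $F$ and for $\chi_1$ equal to $\chi$ or to the constant function $1$,
\[
\sum_{\substack{n_2ae-n_1bc=h\\ ae\equiv t\Mod q}}\chi_1(a)\chi(b)\,F\Big(\frac a{Y_1},\frac b{Y_2},\frac{n_1bc}U\Big)\ll x^{-\varepsilon/60}\frac{U}{nd},
\]
where $a,b,c,e$ run over the positive integers.
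\end{prop}

\subsection{Counting by mixing}
Given $T\geq 1$, we use on the set $g_{11}>0$ the coordinates
\[
g=\mn^-(\alpha)\ma(Ty)\mn(\beta),\qquad\text{so that}\quad g_{11}=Ty,\quad g_{12}=Ty\beta,\quad g_{21}=Ty\alpha.
\]
The Haar measure $dg_{11}\,dg_{12}\,dg_{21}/|g_{11}|$ is then $T^2y\,d\alpha\,dy\,d\beta$.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be as in Lemma \ref{lem:mix}, and let $\MM\subset\GG$ be a finite union of cosets $\Gamma M$. Let $w$ be a function on $\Gamma\backslash\MM$ with $|w|\leq 1$ and with sum zero. Let $T=T_0T_1T_2$ with all $T_i\geq 1$. Let $f(\alpha,y,\beta)$ be regular with constant $C$, and view it as a function on $\GG$, extended by zero. Then for all $\delta>0$ small in terms of $C$,
\[
\sum_{M\in\MM}w(M)f(M)\ll \delta K_0+\delta^{-8}T_0^{-1/3}\,\frac{T^2\sqrt{K_1K_2}}{T_1T_2}.
\]
Here $K_0$ is the number of $M\in\MM$ with coordinates in $[1/(2C),2C]^3$, and, for some $C'$ depending only on $C$,
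\[
K_1=\sum_{\substack{\gamma\in\Gamma\\ \|\gamma\|\leq C'T_1^2}}\frac1{\|\gamma\|},\qquad
K_2=\sum_{M\in\Gamma\backslash\MM}\ \sum_{\substack{M'\in\MM\\ \|M^{-1}M'\|\leq C'T_2^2}}\frac1{\|M^{-1}M'\|}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth probability density on $\GG$, supported in $\|g-I\|\leq\delta$, with $\phi,\Theta\phi\ll\delta^{-4}$. Choose $g_1,g_2$ independently with density $\phi$. The random element
$\ma(T_1)g_1\ma(T_0)g_2^{-1}\ma(T_2)$ has density
\[
\nu(g)=\int_\GG\phi(g_1)\,\phi\big(\ma(T_2)g^{-1}\ma(T_1)g_1\ma(T_0)\big)\,dg_1.
\]
Its coordinates $(\alpha_0,y_0,\beta_0)$ are $(0,1,0)+O(\delta)$. Indeed, the first entry of $g_1\ma(T_0)g_2^{-1}$ is $T_0(1+O(\delta))$ and its off-diagonal entries are $O(\delta T_0)$. The outer factors only shrink the off-diagonal entries relative to the first.

Define
\[
f^*(g)=T^2\iiint f(\alpha,y,\beta)\,\nu\big(\ma(1/y)\mn^-(-\alpha)\,g\,\mn(-\beta)\big)\,y\,d\alpha\,dy\,d\beta.
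\]
The measure $f^*dg$ is the average over $(\alpha_0,y_0,\beta_0)$ of the images of $f\,dg$ under the maps
\[
(\alpha,y,\beta)\longmapsto(\alpha+\alpha_0y^{-2},\ yy_0,\ \beta+\beta_0).
\]
Such an image has density $y_0^{-2}f(\alpha-\alpha_0y_0^2y^{-2},y/y_0,\beta-\beta_0)$. So $f^*=f+O(\delta)$ everywhere, and $f^*$ vanishes unless the coordinates lie in $[1/(2C),2C]^3$. Replacing $f$ by $f^*$ therefore costs $O(\delta K_0)$.

In $f^*(M)$ insert the formula for $\nu$, take $g=\mn^-(\alpha)\ma(yT_1)g_1$ as the variable of integration, and write $f(\alpha,y,\beta)=\int_0^\beta\partial_3f(\alpha,y,\beta')\,d\beta'$. Folding the integral over $\GG$ gives
\[
\sum_{M\in\MM}w(M)f^*(M)=T^2\int_0^C\int_{\Gamma\backslash\GG}\Psi_1(g)\Psi_2(g\,\ma(T_0))\,dg\,d\beta',
\]
where
\begin{align*}
\Psi_1(g)&=\sum_{\gamma\in\Gamma}\iint\partial_3f(\alpha,y,\beta')\,\phi\big(\ma(1/(yT_1))\mn^-(-\alpha)\gamma^{-1}g\big)\,y\,d\alpha\,dy,\\
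\Psi_2(g)&=\sum_{M\in\MM}w(M)\int_{\beta'}^C\phi\big(\ma(T_2)\mn(\beta)M^{-1}g\big)\,d\beta.
\end{align*}
Since $w$ has sum zero, $\int\Psi_2=0$.

We have $\ma(T_2)\mn(\beta)\ma(T_2)^{-1}=\mn(T_2^2\beta)$. So for given $M$ and $g$, the integrand in $\Psi_2$ is supported on an interval of length $O(T_2^{-2})$, and it vanishes unless $\|M^{-1}g\|\ll T_2$. Thus
\[
|\Psi_2(g)|+|\Theta\Psi_2(g)|\ll\delta^{-4}T_2^{-2}\,\#\{M\in\MM\colon\|M^{-1}g\|\ll T_2\}.
\]
Now $2\log\|g\|$ is the hyperbolic distance from $i$ to $gi$. Two discs of radius $R$ whose centres are at distance $R'$ meet inside a disc of radius $R-R'/2+O(1)$. Hence the set of $g$ with $\|M^{-1}g\|,\|M'^{-1}g\|\ll T_2$ has measure $\ll T_2^2/\|M^{-1}M'\|$, and it is empty unless $\|M^{-1}M'\|\ll T_2^2$. Squaring and unfolding, we get $\mathcal S(\Psi_2)^2\ll\delta^{-8}T_2^{-2}K_2$. The same argument with the $\alpha$-integral gives $\mathcal S(\Psi_1)^2\ll\delta^{-8}T_1^{-2}K_1$. Lemma \ref{lem:mix} finishes the proof.
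\end{proof}

\subsection{Two counting lemmas}
For an integer matrix $g$ of determinant $k^2$, and for $\varrho>0$, put
\[
\langle g\rangle=g_{11}g_{12}g_{21}g_{22},\qquad
\|g\|_\varrho=\frac1k\left\|\begin{pmatrix}g_{11}&\varrho g_{12}\\ g_{21}/\varrho&g_{22}\end{pmatrix}\right\|\geq 1.
\]

\begin{lemma}\label{lem:lattice}
Let $k,m_1,m_2,d$ be positive integers, with $d$ square-free and coprime to $m_1m_2$. Suppose that these integers, $\varrho^{\pm1}$ and $Y\geq 1$ are all at most $x^{O(1)}$. Then
\[
\sum_{\substack{\det g=k^2,\ \|g\|_\varrho\leq Y\\ m_1\mid g_{21},\ m_2\mid g_{12}}}\frac{(d,\langle g\rangle)}{\|g\|_\varrho}
\ll x^{o(1)}\Big(dk\Big(1+\frac1{m_2\varrho}+\frac\varrho{m_1}\Big)+\frac{k^2Y}{m_1m_2}\Big).
\]
\end{lemma}

\begin{proof}
Consider the range $Z/2<\|g\|_\varrho\leq Z$, where $1\leq Z\leq 2Y$. Write $g_{12}g_{21}=m_1m_2j$, so that $g_{11}g_{22}=k^2+m_1m_2j$ and $|j|\leq J:=k^2Z^2/(m_1m_2)$.

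Each $j$ comes from at most $x^{o(1)}$ matrices with $\langle g\rangle\neq0$. Since $j(k^2+m_1m_2j)$ has at most two roots modulo each $p\mid d$,
\[
\sum_{|j|\leq J}\big(d,\,j(k^2+m_1m_2j)\big)\ll x^{o(1)}(J+d).
\]
If $g_{12}g_{21}=0$, then $g_{11}g_{22}=k^2$, and there are $\ll x^{o(1)}(1+kZ/(m_2\varrho)+kZ\varrho/m_1)$ matrices. If $g_{11}g_{22}=0$, there are $\ll x^{o(1)}kZ$ matrices. In these two cases the numerator is $d$. Divide by $Z$ and sum over the dyadic ranges.
\end{proof}

With the data of Proposition \ref{prop:det}, let
\begin{align*}
\MM&=\left\{\begin{pmatrix}a&b\\ n_1c&n_2e\end{pmatrix}\colon a,b,c,e\in\mathbb Z,\ n_2ae-n_1bc=h,\ ae\equiv t\Mod q\right\},\\
\Gamma&=\{\gamma\in\SL_2(\mathbb Z)\colon q\mid\gamma_{12},\ nq\mid\gamma_{21},\ \gamma_{11}\equiv 1\Mod 4\}.
\end{align*}
Modulo $q$, left multiplication by $\gamma\in\Gamma$ multiplies $a,b$ by $\gamma_{11}$ and $c,e$ by $\gamma_{11}^{-1}$. It therefore preserves $\MM$ and the weight $w(M)=\chi_1(a)\chi(b)$. There are finitely many orbits.

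\begin{lemma}\label{lem:orbits}
Let $k\mid h$, and let $g$ be a primitive integer matrix of determinant $k^2$. Then
\[
\#\{M\in\Gamma\backslash\MM\colon Mg/k\in\MM\}\ll x^{o(1)}\Big(\frac qd\Big)^2\,\frac hk\,\Big(d,\frac hk\langle g\rangle\Big).
\]
\end{lemma}

\begin{proof}
Write $M=\sigma H$, where $\sigma\in\SL_2(\mathbb Z)$ and $H$ runs over representatives of the $\SL_2(\mathbb Z)$-orbits of integer matrices of determinant $h$. We need $H'=Hg/k$ to be integral. We can write $g=\sigma_1\operatorname{diag}(1,k^2)\sigma_2$ with $\sigma_1,\sigma_2\in\SL_2(\mathbb Z)$. The condition then says that $H\sigma_1=H_0\operatorname{diag}(k,1)$ with $H_0$ integral of determinant $h/k$. So there are $\ll x^{o(1)}h/k$ choices of $H$. Fix one.

The group $\Gamma'=\{\gamma\in\SL_2(\mathbb Z)\colon d\mid\gamma_{12},\ nd\mid\gamma_{21}\}$ contains $\Gamma$ with index $\ll x^{o(1)}(q/d)^2$. A coset $\Gamma'\sigma$ is determined by the bottom row of $\sigma$ in $\mathbb P^1(\mathbb Z/n\mathbb Z)$ and by the classes of $\sigma$ in $A_p\backslash\SL_2(\mathbb F_p)$ for $p\mid d$, where $A_p$ is the diagonal subgroup. The bottom row of $\sigma H$ is proportional to $(0,1)$ modulo $n_1$ and to $(1,0)$ modulo $n_2$. As $H$ is invertible modulo $n$, this fixes the point of $\mathbb P^1(\mathbb Z/n\mathbb Z)$.

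It remains to show, for $p\mid d$, that at most $2(p,\frac hk\langle g\rangle)$ classes $A_p\sigma$ satisfy
\begin{equation}\label{eq:local}
(\sigma H)_{11}(\sigma H)_{22}=(\sigma H')_{11}(\sigma H')_{22}=n_2t\qquad\text{in }\mathbb F_p.
\end{equation}

\emph{Case $p\nmid h$.} The idempotent $E=M^{-1}\operatorname{diag}(1,0)M$ determines the rows of $M$ up to scalars, and so it determines $A_p\sigma$. We have $E_{11}=M_{11}M_{22}/h$. Thus \eqref{eq:local} says that $E_{11}=(g^{-1}Eg)_{11}=v$, where $v=n_2t/h$. Since $E$ has trace $1$ and determinant $0$, we obtain $E_{22}=1-v$ and
\[
E_{12}E_{21}=v(1-v),\qquad g_{21}g_{22}E_{12}-g_{11}g_{12}E_{21}=g_{12}g_{21}(1-2v).
\]
The first equation has fewer than $2p$ solutions. If $p\nmid\langle g\rangle$, the two together have at most $2$.

\emph{Case $p\mid h$.} Now $n_2t\neq0$ in $\mathbb F_p$. So if \eqref{eq:local} is soluble, $H$ and $H'$ have rank one modulo $p$. Let $\mathbf v$ and $\mathbf v'$ span their column spaces, and let $\sigma\mathbf v$ and $\sigma\mathbf v'$ have entries $\xi_1,\xi_2$ and $\xi_1',\xi_2'$. Then \eqref{eq:local} prescribes non-zero values for $\xi_1\xi_2$ and $\xi_1'\xi_2'$. Each class $A_p\sigma$ in question has one member with $\xi_1=1$. For this member $\sigma\mathbf v$ is fixed, which leaves $p$ choices of $\sigma$.

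Suppose also that $p\nmid h/k$. From $\operatorname{adj}(H)H=hI$ we get $\operatorname{adj}(H)\mathbf v=0$, whereas $\operatorname{adj}(H)H'=(h/k)g\neq0$ modulo $p$. So $\mathbf v$ and $\mathbf v'$ are independent, and $\sigma$ is determined by $\xi_1',\xi_2'$. Both $\xi_1'\xi_2'$ and $\xi_2'-\xi_2\xi_1'=\det(\mathbf v,\mathbf v')$ are prescribed, and $\xi_2\neq0$. This leaves at most $2$ solutions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}
Conjugation by $\operatorname{diag}(1,-1)$ preserves $\Gamma$ and $\MM$, and it changes the signs of $b$ and $c$. Since $\chi$ is odd, $w$ has sum zero over $\Gamma\backslash\MM$.

Put $\varrho_1=U/(Y_1Y_2)$, $\varrho_2=Y_1/Y_2$ and $T=(U/h)^{1/2}$. We apply Lemma \ref{lem:count} to the group $\ma(\varrho_1^{1/2})\Gamma\ma(\varrho_1^{-1/2})$ and the matrices $h^{-1/2}\ma(\varrho_1^{1/2})M\ma(\varrho_2^{-1/2})$, $M\in\MM$. Their coordinates satisfy
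\[
a/Y_1=y,\qquad b/Y_2=y\beta,\qquad n_1bc/U=y^2\alpha\beta,
\]
so we take $f(\alpha,y,\beta)=F(y,y\beta,y^2\alpha\beta)$. Choose
\[
T_1^2=\kappa_1nq^2,\qquad T_2^2=\kappa_2nd/h.
\]
Then $T_1,T_2\geq 1$, and $T_0^2=U/(\kappa_1\kappa_2n^2q^2d)\geq x^\varepsilon$ by \eqref{eq:cond}.

For a matrix counted by $K_0$, the integer $ae$ is positive, is $O(U/n_2)$, and lies in a given class modulo $n_1q$. It determines $bc>0$. Hence $K_0\ll x^{o(1)}U/(nq)$.

Lemma \ref{lem:lattice}, with $(k,m_1,m_2,d,\varrho)$ replaced by $(1,nq,q,1,\varrho_1)$, gives
\[
K_1\ll x^{o(1)}\Big(\kappa_1+\frac{T_1^2}{nq^2}\Big)\ll x^{o(1)}\frac{T_1^2}{nq^2}.
\]

For $M,M'\in\MM$, write $M^{-1}M'=\operatorname{adj}(M)M'/h$ as $g/k$, with $g$ primitive and $k\mid h$. The upper right entry of $\operatorname{adj}(M)M'$ is divisible by $n_2$, and the lower left entry by $n_1$. Since $(h,n)=1$, the same is true of $g$. Put $d_k=(d,h/k)$, so that $(d,\frac hk\langle g\rangle)=d_k\,(d/d_k,\langle g\rangle)$. Lemma \ref{lem:orbits}, and Lemma \ref{lem:lattice} with $\varrho=\varrho_2$, give
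\[
K_2\ll x^{o(1)}\Big(\frac qd\Big)^2\sum_{k\mid h}\frac hk\,d_k\Big(\frac d{d_k}k\kappa_2+\frac{k^2T_2^2}n\Big)
\ll x^{o(1)}\Big(\frac qd\Big)^2\frac{h^2T_2^2}{n},
\]
because $d_k\leq h/k$ and $hd\kappa_2=h^2T_2^2/n$.

Altogether our sum is $\ll x^{o(1)}(\delta+\delta^{-8}x^{-\varepsilon/6})U/(nd)$. Take $\delta=x^{-\varepsilon/54}$. \qed

\section{Levels of distribution}\label{sec:level}

Fix $i\in\{1,2,3\}$ and write $s=s_i$ and $D=x^{\theta_i-\varepsilon}$. For $i=1,2$, let $\mathcal D$ be the set of square-free $d\leq D$. For $i=3$, let it be the set of square-free $D$-factorable $d$. The symbol $\sum_{\ell,d}$ denotes a sum over
\[
\ell\leq x^\eta,\qquad 8\mid\ell,\qquad d\in\mathcal D,\qquad(\ell,d)=1,
\]
and $\max_t$ denotes the maximum over the classes $t$ modulo $\ell d$ with
\begin{equation}\label{eq:adm}
t\equiv 2\Mod 8,\qquad (t,d)=1,\qquad (t+s,\ell d)=1.
\end{equation}
For $q=\ell d$ put
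\begin{gather*}
X_i=\sum_uG_i(u+s)\psi(u/x),\qquad
\fS(q,t)=2\sum_{\substack{b\geq 1\\ (b,s)=1,\ (b,q)\mid t}}\frac{\chi(b)}{\varphi([b,q])},\\
R_i(q,t)=\sum_{u\equiv t\Mod q}G_i(u+s)\rho(u)\psi(u/x)-\fS(q,t)X_i.
\end{gather*}

\begin{prop}\label{prop:level}
For $i=1,2,3$, the sum $\sum_{\ell,d}\tau(\ell)\max_t|R_i(\ell d,t)|$ is negligible, uniformly in $\psi$.
\end{prop}

\subsection{The small divisors}
Fix a smooth function $\Phi$ on $(0,\infty)$ with $\Phi(y)=1$ for $y\leq 1/2$ and $\Phi(y)+\Phi(1/y)=1$. The function $V(y)=\Phi(y/2)-\Phi(y)$ is supported in $[1/2,4]$, and $\sum_{k\geq0}V(y/2^k)=1-\Phi(y)$.

If $u\equiv2\Mod 8$, complementary divisors of $u/2$ have the same value of $\chi$. Hence $\rho(u)=2\sum_{b\mid u}\chi(b)\Phi(b/\sqrt{u/2})$. It follows that
\begin{equation}\label{eq:split}
\rho(u)\psi(u/x)=2\psi(u/x)\sum_{b\mid u}\chi(b)\Phi(b/x^{1/3})+2\sum_Q\Delta_Q(u),
\end{equation}
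where $Q$ runs over the numbers $2^kx^{1/3}\leq4x^{1/2}$ with $k\geq 0$, and
\[
\Delta_Q(u)=\sum_{b\mid u}\chi(b)W\Big(\frac bQ,\frac ux\Big),\qquad
W(y_1,y_2)=V(y_1)\,\Phi\Big(\frac{Qy_1}{\sqrt{xy_2/2}}\Big)\psi(y_2).
\]
The function $W$ is regular, uniformly in $Q$.

Consider the first term of \eqref{eq:split}. The conditions $b\mid u$ and $u\equiv t\Mod q$ are compatible exactly when $(b,q)\mid t$. They then place $u+s$ in one class modulo $[b,q]\leq2x^{1/2-\varepsilon+\eta}$. This class is reduced if $(b,s)=1$. Otherwise $3\mid u+s$, and there is no contribution. A given modulus $k$ arises from at most $\tau(k)^3$ triples $(b,\ell,d)$. By Lemma \ref{lem:BV} and partial summation, the first term therefore contributes
\begin{equation}\label{eq:trunc}
\frac{2X_i}{\varphi(q)}\sum_b\frac{\chi(b)f(b)}b\,\Phi(b/x^{1/3}),\qquad
f(b)=1_{(b,s)=1}1_{(b,q)\mid t}\frac{b\,\varphi(q)}{\varphi([b,q])},
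\end{equation}
with a negligible total error.

The function $f$ is multiplicative. Write $f=1*f_1$. For $p\nmid sq$ we have $f_1(p)=1/(p-1)$ and $f_1(p^k)=0$ for $k\geq2$. The sum $\sum_{k\geq0}|f_1(p^k)|$ equals $2$ if $p\mid sd$, and is at most $2p^j$ if $p^j\parallel\ell$. Hence
\[
\sum_{b\leq Y}\chi(b)f(b)\ll\sum_{k\leq Y}|f_1(k)|\ll\ell\tau(q)\log 2Y.
\]
So the series $\fS(q,t)$ converges, and \eqref{eq:trunc} equals $\fS(q,t)X_i+O(\ell\tau(q)x^{2/3}\LL/\varphi(q))$. The sum of these errors is negligible.

From now on we fix $Q$ and write $\Delta=\Delta_Q$. For an arithmetic function $G$, put
\[
\mathcal E(G)=\sum_{\ell,d}\tau(\ell)\max_t\bigg|\sum_{u\equiv t\Mod{\ell d}}G(u+s)\Delta(u)\bigg|.
\]
It remains to prove that $\mathcal E(G_i)$ is negligible. Note that $\mathcal E$ is subadditive, that $\Delta(u)\ll\tau(u)$, and that only the values $G(n)$ with $x/4\leq n\leq x$ matter.

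\subsection{Bilinear sums}

\begin{lemma}\label{lem:II}
Let $z_0\leq N\leq x^{1/3-\theta_i}$, let $\mathcal P$ be a set of primes in $[N,2N)$, and let $\alpha_m\ll\tau(m)^2$. If $G(n)=\sum_{mp=n,\ p\in\mathcal P}\alpha_m$, then $\mathcal E(G)$ is negligible.
\end{lemma}

\begin{proof}
If $D\leq N/z_0$, put $(D_0,D_1)=(D,1)$. Otherwise put $(D_0,D_1)=(1,D)$ for $i=1,2$, and $(D_0,D_1)=(N/z_0,Dz_0/N)$ for $i=3$. In these three cases $ND_0D_1^2$ is at most $ND$, $z_0D^3$ and $z_0D^2$ respectively. So we always have
\begin{equation}\label{eq:D0D1}
D_0\leq N/z_0,\qquad ND_0D_1^2\leq x^{1/3-\varepsilon}.
\end{equation}
For each $d\in\mathcal D$ fix a factorization $d=d_0d_1$ with $d_0\leq D_0$ and $d_1\leq D_1$. It suffices to bound the part $\mathcal E_R$ of $\mathcal E(G)$ with $R/2<d_0\leq R$, where $1\leq R\leq D_0$.

For each $(\ell,d)$ choose a class attaining the maximum, and replace the absolute value by a coefficient of modulus $1$. Cauchy's inequality in $d_0$ and $m$ gives
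\begin{equation}\label{eq:CS}
\mathcal E_R^2\ll\frac{Rx}N\LL^{O(1)}\sum_{d_0}\ \sum_{\ell_1,d_1,\ell_2,d_2}\tau(\ell_1)\tau(\ell_2)\sum_{p_1,p_2\in\mathcal P}|\Sigma|,
\end{equation}
where
\[
\Sigma=\sum_{\substack{m\\ mp_j-s\equiv t_j\Mod{\ell_jd_0d_j}\ (j=1,2)}}\Delta(mp_1-s)\Delta(mp_2-s)
\]
and $t_j$ is the class chosen for $(\ell_j,d_0d_j)$. Put $q=d_0[\ell_1d_1,\ell_2d_2]$. Then $Nq\leq x^{1/3-\varepsilon+2\eta}$. Each $q$ arises from at most $\tau(q)^5$ tuples, so
\begin{equation}\label{eq:qsum}
\sum_{d_0}\ \sum_{\ell_1,d_1,\ell_2,d_2}\frac{\tau(q)^{O(1)}}q\ll\LL^{O(1)}.
\end{equation}
We may assume that the congruences in $\Sigma$ are soluble. By \eqref{eq:adm} they then define one class $m\equiv m_0\Mod q$, and they force $p_1(t_2+s)\equiv p_2(t_1+s)\Mod{d_0}$. So only $O(N^2/R)$ pairs $(p_1,p_2)$ occur.

There are $O(N\LL)$ pairs with $p_1=p_2$ or $(p_1p_2,q)>1$. For these we use $\Sigma\ll x(\tau(q)\LL)^{O(1)}/(Nq)$, which follows from Cauchy's inequality and Lemma \ref{lem:shiu} with moduli $p_jq$. By \eqref{eq:D0D1} and \eqref{eq:qsum}, they contribute $\ll x^2\LL^{O(1)}/z_0$ to \eqref{eq:CS}.

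For the other pairs, suppose by symmetry that $p_1>p_2$, and write $u_j=mp_j-s$. The integers $m\equiv m_0\Mod q$ correspond bijectively to the solutions of
\[
p_2u_1-p_1u_2=h:=s(p_1-p_2),\qquad u_1\equiv t:=m_0p_1-s\Mod q.
\]
Writing $u_1=ae$ and $u_2=bc$, we see that $\Sigma$ is the sum in Proposition \ref{prop:det} with $n_j=p_j$, $Y_1=Y_2=Q$, $U=p_1x$, $\chi_1=\chi$ and
\[
F(y_1,y_2,y_3)=W\Big(y_1,\frac{p_1y_3+h/x}{p_2}\Big)W(y_2,y_3).
\]
In the role of $d$ we take the largest divisor $d^*$ of $q$ coprime to $\ell_1\ell_2$. It is odd and square-free, and $q/d^*\leq x^{2\eta}$. A prime $p\mid d^*$ divides $d_0d_1$ or $d_0d_2$, so by \eqref{eq:adm} it does not divide both $u_1$ and $u_2$. If also $p\mid h$, then $p_2u_1\equiv p_1u_2\Mod p$, so it divides neither. Thus $(t,d^*,h)=1$. Clearly $(h,p_1p_2)=1$ and $h\leq p_1p_2$. Finally $\kappa_2\ll1$ and $\kappa_1\ll1+x/(Q^2Nq)$, whence
\[
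\frac{\kappa_1\kappa_2(p_1p_2)^2q^3}U\ll\frac{(Nq)^3}x+\frac{(Nq)^2}{Q^2}\ll x^{-2\varepsilon+4\eta}.
\]
So the proposition applies and gives $\Sigma\ll x^{1-\varepsilon/60+2\eta}/(Nq)$. By \eqref{eq:qsum}, these pairs contribute $\ll x^{2-\varepsilon/60+2\eta}\LL^{O(1)}$ to \eqref{eq:CS}.
\end{proof}

\begin{lemma}\label{lem:ramare}
Let $I\subset[z_0,x^{1/3-\theta_i}]$ be an interval, and let $G(n),G'(n)\ll\tau(n)^2$. Suppose that $G(n)=0$ whenever $n\leq x$ has no prime factor in $I$, and that $G(pm)=G'(m)$ whenever $p\in I$ and $p\nmid m$. Then $\mathcal E(G)$ is negligible.
\end{lemma}

\begin{proof}
If $n\leq x$ is not divisible by $p^2$ for any $p\in I$, we have Ramar\'e's identity
\[
G(n)=\sum_{mp=n,\ p\in I}\frac{G'(m)}{1+\#\{p'\in I\colon p'\mid m\}}.
\]
After a dyadic subdivision of $I$, Lemma \ref{lem:II} applies to the right-hand side. For the other $n$, both sides are $O(\tau(n)^3)$. If $p^2\mid u+s$, then $p\nmid\ell d$ by \eqref{eq:adm}, and $u$ lies in one class modulo $p^2\ell d\leq x^{2/3}$. By Cauchy's inequality and Lemma \ref{lem:shiu}, such $u$ contribute $\ll x\LL^{O(1)}\sum_{p\geq z_0}p^{-2}$, which is negligible.
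\end{proof}

\subsection{Divisor functions}

\begin{lemma}\label{lem:tau}
Let $i=1$ and $j\in\{1,2,3\}$. If $G(n)=\tau_j(n)1_{(n,P(z_0))=1}$, then $\mathcal E(G)$ is negligible.
\end{lemma}

\begin{proof}
We have $G=\mu_j*\tau_j$, where $\mu_j$ is the $j$-fold convolution of $\mu(k)1_{k\mid P(z_0)}$. The terms $\mu_j(k)\tau_j(n/k)$ with $k>x^\eta$ have total size at most $\tau_6(n)$. They occur only if $n$ has a $z_0$-smooth divisor $k'\in(x^\eta,z_0x^\eta]$. By Lemma \ref{lem:shiu} and Rankin's trick, they contribute
\[
\ll x\LL^{O(1)}\sum_{k'}\frac{\tau(k')^{O(1)}}{k'}\ll x^{1-\eta/\log z_0}\LL^{O(1)},
\]
which is negligible.

In the remaining terms write $u+1=kv_1v_2v_3$ with $k\leq x^\eta$. If $j=2$ we set $v_1=V_1=1$, and if $j=1$ we also set $v_2=V_2=1$. For each free variable $v_l$ insert the partition $1=\sum_{V_l}V(v_l/V_l)$, where $V_l=\frac12,1,2,4,\dots$. By symmetry we may assume that $V_1\ll V_2\ll V_3$, and we have $kV_1V_2V_3\asymp x$. Put $q=\ell d\leq x^{1/9-\varepsilon+\eta}$.

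\emph{Case $V_2\geq x^{1/8}$.} Fix $k$ and $v_1$, and put $m=kv_1$. Then $m\ll x^\eta V_2$ and $mV_2^2\ll x$, so $m\ll x^{1/3+\eta}$ and $m^2V_2\ll x^{1+\eta}$. By \eqref{eq:adm} we may assume that $(m,q)=1$. We are summing over
\[
mv_2v_3-bc=1,\qquad v_2v_3\equiv(t+1)m^{-1}\Mod q.
\]
This is the sum in Proposition \ref{prop:det} with $n_1=h=1$, $n_2=m$, $Y_1=V_2$, $Y_2=Q$, $U=x$, $\chi_1=1$ and
\[
F(y_1,y_2,y_3)=V(y_1)\,V\Big(\frac{xy_3+1}{mV_2V_3y_1}\Big)W(y_2,y_3).
\]
Here $\kappa_1\ll1+x/(mqV_2Q)$ and $\kappa_2=1+Q/(mV_2)+V_2/Q$. Since $x^{1/3}\leq Q\ll x^{1/2}$,
\[
\frac{\kappa_1\kappa_2m^2q^3}x\ll\frac{m^2q^3}x+\frac{mq^3Q}{xV_2}+\frac{m^2V_2q^3}{xQ}+\frac{mq^2}{V_2Q}+\frac{q^2}{V_2^2}+\frac{mq^2}{Q^2}\ll x^{-2\varepsilon}.
\]
Indeed, the first and third terms are $\ll x^{-3\varepsilon+5\eta}$, and the others are $\ll x^{-1/36}$. So the sum is $\ll x^{1-\varepsilon/60}/(md)$. The total contribution of this case is $\ll x^{1-\varepsilon/60+\eta}\LL^{O(1)}$.

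\emph{Case $V_2<x^{1/8}$.} Fix $k,v_1,v_2$, and put $m=kv_1v_2\ll x^{1/4+\eta}$. Again we may assume that $(m,q)=1$. For given $b$, the congruences $mv_3\equiv1\Mod b$ and $mv_3\equiv t+1\Mod q$ are soluble exactly when $(b,m)=1$ and $(b,q)\mid t$. They then define one class modulo $[b,q]$. Comparing the sum over $v_3$ with an integral, we obtain
\[
\frac x{mq}\sum_b\frac{\chi(b)\vartheta(b)}bJ\Big(\frac bQ\Big)+O(Q),\qquad \vartheta(b)=(b,q)\,1_{(b,m)=1}1_{(b,q)\mid t},
\]
with a regular function $J$. The value $\vartheta(b)$ depends only on $(b,mq)$ and is at most $q$. Hence $\vartheta(b)=\sum_{e\mid(b,mq)}\vartheta_1(e)$ with $\vartheta_1(e)\ll qx^{o(1)}$. For every $e$, partial summation gives $\sum_{b\equiv0\Mod e}\chi(b)J(b/Q)/b\ll1/Q$. So our expression is $\ll x^{2/3+o(1)}/m+x^{1/2}$. The total contribution of this case is $\ll x^{1/2+1/4+1/9+\eta+o(1)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:level}}
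For $i=2$, apply Lemma \ref{lem:ramare} with $I=[x^{2/9},x^{1/4}]$. For $i=3$, apply it with $I=[x^{1/24},x^{1/6}]$. In both cases $G'$ is defined like $G_i$, with one prime factor fewer.

Let $i=1$. For $k=1,2,3,4$, the expression $3-\frac32\cdot2^k+\frac13\cdot3^k$ takes the values $1,0,0,6$. So for $x/4\leq n\leq x$ we have a truncated form of Linnik's identity,
\[
G_1(n)=\Big(3\tau_1(n)-\frac32\tau_2(n)+\frac13\tau_3(n)\Big)1_{(n,P(x^{2/9}))=1},
\]
unless $p^2\mid n$ for some $p\geq x^{2/9}$. There are $O(x^{7/9})$ such $n$, and they contribute $\ll x^{8/9+o(1)}$ to $\mathcal E$. The difference
\[
\tau_j(n)1_{(n,P(z_0))=1}-\tau_j(n)1_{(n,P(x^{2/9}))=1}
\]
satisfies the hypotheses of Lemma \ref{lem:ramare} with $I=[z_0,x^{2/9})$ and $G'(m)=j\tau_j(m)1_{(m,P(z_0))=1}$. Lemma \ref{lem:tau} now shows that $\mathcal E(G_1)$ is negligible. \qed

\subsection{The main term and the proof of Theorem \ref{thm:BV}}
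Since $f=1*f_1$, the series $\fS(q,t)$ is $L(1,\chi)$ times an absolutely convergent Euler product. At a prime $p\nmid sq$ its local factor is
\[
E_p=1+\sum_{k\geq1}\frac{\chi(p)^k}{\varphi(p^k)}=\Big(1-\frac{\chi(p)}p\Big)^{-1}\Big(1+\frac{\chi(p)}{p(p-1)}\Big).
\]
If $p\parallel q$ and $p\nmid t$, the factor is $1/(p-1)=\fg(p)E_p$, with $\fg$ as in \eqref{eq:g}. If $p\equiv1\Mod4$, $p^j\parallel q$ and $p^j\mid t$, it is
\[
\sum_{k\geq0}\frac1{\varphi(p^{\max(j,k)})}=\fg^*(p^j)E_p,\qquad\text{where}\quad \fg^*(p^j)=\frac{(j+1)p-j}{p^{j-1}(p^2-p+1)}.
\]
Extend $\fg^*$ multiplicatively. Let $k$ be composed of primes $p\equiv1\Mod4$, and let $e$ be square-free and coprime to $6k$. For both $s=1$ and $s=3$ we find that
\begin{equation}\label{eq:sing}
\fS(24ke,t)=\fS_0\,\fg^*(k)\fg(e)\qquad\text{if }t\equiv10\Mod{24},\ k\mid t,\ (t,e)=1,
\end{equation}
where $\fS_0=\frac14\prod_{p>3}E_p>0$.

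\begin{proof}[Proof of Theorem \ref{thm:BV}]
Take $s=1$ and $\ell=8$, and let $t\equiv2\Mod8$ and $t\equiv a-1\Mod d$. The local factors above give $4\fS(8d,t)=\mathfrak c\,\fg(d)$. The indicator function of the primes is $G_1-6G_2$. So the cases $i=1,2$ of Proposition \ref{prop:level}, with $\varepsilon/2$ in place of $\varepsilon$, give the theorem with the weight $\psi((p-1)/x)$ in place of the condition $p\leq x$.

Fix a large $B$. The indicator function of $1\leq u\leq x-1$ is a sum of $O(\LL)$ terms $c\,\psi(u/x')$, with $c\ll\LL^B$ and $x\LL^{-B}\leq x'\leq2x$, and of a bounded function supported on two intervals of length $O(x\LL^{-B})$. The smooth terms give a negligible error, since the proposition is uniform in $\psi$. The last term contributes $\ll x\LL^{-B/2+O(1)}$, by Cauchy's inequality and Lemma \ref{lem:shiu}.
\end{proof}

\section{Sieve estimates}\label{sec:sieve}

For $3<p<z_1$, put $\fg_{\bj}(p)=\fg(p)+\fg^*(p^{j_p})$ if $p\equiv1\Mod4$, and $\fg_{\bj}(p)=\fg(p)$ otherwise. Put $\fg_{\bj}(2)=\fg_{\bj}(3)=0$. One checks that $0\leq\fg_{\bj}(p)\leq\min(2/3,4/p)$. Let
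\[
\Pi_{\bj}=\prod_{p<z_1}(1-\fg_{\bj}(p)),\qquad
\mathcal X_{\bj}=e^{\gamma_0}\eta_1\fS_0\Pi_{\bj}\,\frac x\LL\int\psi(y)\,dy.
\]

\begin{prop}\label{prop:sieve}
If $\eta_1$ is small enough in terms of $\varepsilon$, and $x$ is large, then for all $\bj$
\begin{align*}
S_1(\bj)&\geq\big(18\log(5/3)+O(\varepsilon)\big)\mathcal X_{\bj},\\
S_2(\bj)&\leq\big(24\,c_4(9/2)+O(\varepsilon)\big)\mathcal X_{\bj},\\
S_3(\bj)&\leq\big(12\,C_6(24)+O(\varepsilon)\big)\mathcal X_{\bj}.
\end{align*}
\end{prop}

\begin{proof}
Fix $i$, and write $z=x^{\zeta_i}$, $D=x^{\theta_i-\varepsilon}$ and $u'=u+4-s_i$. If $u\equiv10\Mod{24}$, then $(u',6)=1$. For $d\in\mathcal D$ dividing $P(z)/P(z_1)$, put
\[
\mathcal A_d=\sum_{\substack{u\in\mathcal U_{\bj},\ d\mid u'\\ (u',P(z_1))=1}}G_i(u+s_i)\rho(u)\psi(u/x).
\]

We first evaluate $\mathcal A_d$. Call a prime $3<p<z_1$ \emph{bad} for $u$ if $p\mid u'$, or if $p\equiv1\Mod4$ and $p^{j_p}\mid u$. These two possibilities exclude each other. Apply the weights of Lemma \ref{lem:sieve}(a), of level $x^{\eta/3}$, to the product of the bad primes.

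Let $e\leq x^{\eta/3}$ divide $P(z_1)/6$. The condition that all primes dividing $e$ are bad splits into disjoint conditions $k\mid u$, $e_2\mid u'$. Here $e=e_1e_2$, the primes dividing $e_1$ are $1$ modulo $4$, and $k=\prod_{p\mid e_1}p^{j_p}$. Together with $u\equiv10\Mod{24}$ and $d\mid u'$, each of these defines one class $t$ modulo $\ell d$, where $\ell=24ke_2\leq x^\eta$. This class satisfies \eqref{eq:adm}, and each $\ell$ arises at most $\tau(\ell)$ times. By \eqref{eq:sing}, the main terms for a given $e$ add up to $\fS_0X_i\fg_{\bj}(e)\fg(d)$. Hence
\[
\mathcal A_d=\fS_0X_i\Pi_{\bj}\,\fg(d)\Big(1+O\Big(\exp\Big(-\frac{\eta}{3\eta_1}\Big)\Big)\Big)+O\Big(\sum_\ell\tau(\ell)\max_t|R_i(\ell d,t)|\Big).
\]

Now let $\lambda^\pm$ be the linear sieve weights of level $D$, restricted to $d\mid P(z)/P(z_1)$. We have $S_1\geq\sum_d\lambda_d^-\mathcal A_d$, and $S_i\leq\sum_d\lambda_d^+\mathcal A_d$ for $i=2,3$. In each case the weights are supported on $\mathcal D$. By Proposition \ref{prop:level}, the terms $R_i$ have a negligible sum. This is $o(\mathcal X_{\bj})$, since $\Pi_{\bj}\gg\LL^{-4}$.

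As $\fg(p)=1/p+O(1/p^2)$, Mertens' theorem gives
\[
\prod_{z_1\leq p<z}(1-\fg(p))\sim\frac{\eta_1}{\zeta_i},\qquad\sum_{d\mid P(z)/P(z_1)}\fg(d)\ll\frac1{\eta_1}.
\]
Choose $\eta_1$ so small that $\eta_1^{-2}\exp(-\eta/(3\eta_1))\leq\varepsilon$. Lemma \ref{lem:sieve}(b) then gives
\begin{align*}
S_1&\geq e^{\gamma_0}\eta_1\fS_0\Pi_{\bj}X_1\Big(\frac2{\theta_1}\log\Big(\frac{\theta_1}{\zeta_1}-1\Big)+O(\varepsilon)\Big)+o(\mathcal X_{\bj}),\\
S_i&\leq e^{\gamma_0}\eta_1\fS_0\Pi_{\bj}X_i\Big(\frac2{\theta_i}+O(\varepsilon)\Big)+o(\mathcal X_{\bj})\qquad(i=2,3).
\end{align*}
By \eqref{eq:rough}, the quantities $X_1$, $X_2$, $X_3$ are asymptotic to $x\LL^{-1}\int\psi$ times $1+6c_4(9/2)$, $c_4(9/2)$ and $C_6(24)$ respectively. The first of these constants is at least $1$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:num}
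We have $c_4(9/2)\leq1/288$ and $C_6(24)\leq0.72$.
\end{lemma}

\begin{proof}
From $c_2(t)=\log(t-1)\leq t-2$ and \eqref{eq:ck}, we get $c_3(t)\leq(t-3)^2/4$ for $t\geq3$, and then $c_4(t)\leq(t-4)^3/36$ for $t\geq4$. This gives the first bound.

Next we recall why $\omega(t)\leq\omega(3)=0.56438\ldots$ for $t\geq3$. We have
\[
t(\omega(t)-\omega(3))=\int_2^{t-1}(\omega(v)-\omega(3))\,dv.
\]
On $[2,3]$ the function $\omega(v)=(1+\log(v-1))/v$ is less than $0.568$, and on $[2,2.1]$ it is less than $0.522$. So the integral is non-positive for $3\leq t\leq4$, and by induction for all $t\geq3$. It follows that
\[
\frac{C_3(t)}t\leq\Xi(t):=0.5644-\frac{1+\log(t-1)}t\qquad(t\geq3).
\]
Apply the recursion \eqref{eq:ck} three times, and use $23/(v+1)\leq22/v$ for $v\leq22$. This gives
\[
C_6(24)=\int_3^{21}\frac{C_3(t)}t\int_{t+1}^{22}\log\frac{23}{v+1}\,\frac{dv}v\,dt
\leq\frac12\int_4^{22}\Xi(\xi-1)\log^2\frac{22}\xi\,d\xi.
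\]

The function
\[
t^3\,\Xi''(t)=1+\frac4{t-1}+\frac1{(t-1)^2}-2\log(t-1)
\]
is decreasing, and it is negative at $t=5$. So $\Xi$ is convex up to a point below $5$ and concave afterwards. Its tangents at $t=6$ and $t=11$ lie above it at $t=3$, and hence on all of $[3,\infty)$. Rounding their coefficients upwards, we obtain
\[
\Xi(\xi-1)\leq\min(0.0392\,\xi-0.1445,\ \ 0.0183\,\xi+0.0458)\qquad(\xi\geq4).
\]
We use the first line on $[4,9]$ and the second on $[9,22]$. With $l=\log(22/\xi)$, the functions $l^2$ and $\xi l^2$ have primitives $\xi(l^2+2l+2)$ and $\frac12\xi^2(l^2+l+\frac12)$. Their integrals over $[4,9]$ are $8.016\ldots$ and $47.918\ldots$, and over $[9,22]$ they are $2.721\ldots$ and $32.194\ldots$. Therefore
\[
2C_6(24)\leq0.0392\cdot47.92-0.1445\cdot8.01+0.0183\cdot32.2+0.0458\cdot2.73<1.44.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $18\log(5/3)>9.19$. By \eqref{eq:decomp}, Proposition \ref{prop:sieve} and Lemma \ref{lem:num},
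\[
S(\bj)\geq\big(9.19-0.5-8.64+O(\varepsilon)\big)\mathcal X_{\bj}\geq0.04\,\mathcal X_{\bj}
\]
for every $\bj$, once $\varepsilon$ is a sufficiently small absolute constant. Since $\frac12(\fg^*(p)+\fg^*(p^2))=1/p+O(1/p^2)$, we have
\[
\mathbb E\,\Pi_{\bj}=\prod_{p<z_1}\big(1-\mathbb E\,\fg_{\bj}(p)\big)
\asymp\prod_{p<z_1}\Big(1-\frac1p\Big)\prod_{\substack{p<z_1\\ p\equiv1\Mod4}}\Big(1-\frac1p\Big)\asymp\LL^{-3/2}.
\]
Hence \eqref{eq:B} gives $\#\mathcal B\gg x/(\log x)^{5/2}$.
\end{proof}

\end{document}
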